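\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Amax}{A_{\max}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}

\title{A Short Proof of the Regret Bound for\\ Coordinating Spot and Contract Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freight marketplaces buy truck capacity both through long-term contracts and on a spot market. Kaminsky, Kumar and Lederman coordinate the two with their Dual Frank Wolfe algorithm. Their main theorem bounds its regret by $\Amax(\sqrt L/2+2\gamma\log_2(4L))+\epsilon$. Here $L$ is the number of loads, $\gamma$ is a substitutability parameter, $\Amax$ is the largest cost of replacing one contract, and $\epsilon$ is the stopping tolerance. Their proof uses stability theorems for approximately convex functions, convex duality and the Efron--Stein inequality. We give a one-page proof that uses only linear programming duality, a geometric series and the variance of a sum of independent variables. For the same algorithm and under the same assumptions, it gives the stronger bound $\Amax(\sqrt L/4+2\gamma)+\epsilon$.
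\end{abstract}

\section{Introduction}

A digital freight marketplace has two main ways to move a truckload. It can offer the load to carriers on a spot market, or it can use a contract that it has already paid for. These decisions interact. Spot prices determine which loads are left over, and one contract can serve several leftover loads only if they fit on a common route. The marketplace must therefore set prices while anticipating a covering problem whose input is random.

\citet{kkl}, henceforth KKL, model this problem and propose the \emph{Dual Frank Wolfe} (DFW) algorithm. It computes a shadow price for each load and then prices the loads separately. Their main result (Theorem~2 in their paper) is
\begin{equation}\label{eq:kkl}
\alg-\opt\ \le\ \Amax\left(\frac{\sqrt L}{2}+2\gamma\log_2(4L)\right)+\epsilon .
\end{equation}
The structural hypothesis is that half the demand can be served with half the contracts, plus at most $\gamma$ more. Most of their proof goes into showing that the expected number of contracts required is then close to a convex function of demand, and into dualizing a nonlinear program built from it.

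This paper shows that the convexity step can be skipped. Applied repeatedly, the hypothesis compares a demand with a very large multiple of itself. At that scale the cost of rounding a fractional cover is negligible. The whole analysis can therefore be carried out with linear programs.

\subsection{Main Contributions}

\paragraph{A short proof.} We derive \eqref{eq:kkl} from two lemmas. Lemma~\ref{lem:linear} finds a linear function that never exceeds the number of contracts required and is within $2\gamma$ of it on average. Lemma~\ref{lem:fluid} uses this function to compare the expected assignment cost with the linear program that DFW already solves. The only result we quote in the proof is linear programming duality.

\paragraph{A stronger guarantee.} The argument removes the factor $\log_2(4L)$ and halves the coefficient of $\sqrt L$ (Theorem~\ref{thm:main}). For regional contracts, this improves the guarantee from $O(\sqrt L\log L)$ to $O(\sqrt L)$.

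\subsection{Related Work}

The only earlier proof of \eqref{eq:kkl} that we know is that of KKL. They establish subadditivity and a resampling identity for the multilinear extension of the cover number (their Lemmas~5--7). Two stability theorems from \citet{hir} then give a convex approximation, at the price of the logarithm (their Lemma~2). They compare the assignment cost with a nonlinear fluid program through the Efron--Stein inequality (their Lemma~3) and compute its Lagrangian dual (their Lemma~4). Finally, they apply Slater's condition to a convex surrogate. Our two lemmas replace this entire chain.

Several steps below are taken from KKL and reproved here. These are the lower bound on $\opt$, the use of the stopping rule, the bounding of the cover number from below by dual weights, and the device of thinning the leftover loads and discarding surplus contracts. KKL also point out the dual pair of linear programs in Section~\ref{sec:fluid} when they motivate the algorithm.

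The remaining ingredients are classical. Iterating a doubling inequality and summing the errors is the direct method of \citet{hyers}. The same geometric series gives the factor $2$ in the bound of \citet{lsv} on linear discrepancy by hereditary discrepancy. Fractional covers are well known to be limits of scaled integer covers \citep[Chapter~1]{su}. Bounding an overflow by a standard deviation is routine in revenue management \citep{gvr}. Our contribution is to observe that under KKL's hypothesis these ideas yield a single linear function, which controls both the integrality gap and the random fluctuations.

\section{Model}\label{sec:model}

\paragraph{Notation.} Inequalities, floors, ceilings and the positive part $(\cdot)^+$ act on vectors coordinatewise, and $\one$ is the all-ones vector. For $d\in\R_+^L$, we write $X\sim d$ if the coordinates $X_\ell\in\{\lfloor d_\ell\rfloor,\lceil d_\ell\rceil\}$ are independent and $\E[X]=d$. Sets of loads are identified with their indicator vectors.

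\medskip
We work in the model of KKL. There is a set $\LL$ of $L$ loads and an integer number $B$ of contracts. One contract can serve any one set from a downward-closed family $\A\subseteq2^{\LL}$ that contains all singletons. Let $M$ be the incidence matrix of this family, so that $(Mx)_\ell=\sum_{A\ni\ell}x_A$ for $x\in\R^{\A}$. A load $\ell$ may also be sent to an alternate channel at cost $a_\ell>0$. The cost of serving a set $X\in\{0,1\}^L$ by these two means is
\[
C(X)=\min\left\{a^\top z\ :\ z+Mx\ge X,\ \ \one^\top x\le B,\ \ z\in\{0,1\}^L,\ x\in\{0,1\}^{\A}\right\}.
\]
As in KKL's proofs, $\Amax=\max_{A\in\A}\sum_{\ell\in A}a_\ell$.

Before contracts are assigned, each load $\ell$ is offered on the spot market under a pricing policy $P$ from a class $\pp_\ell$. The policy has expected spend $S_\ell(P)$, and it leaves the load unaccepted with probability $Q_\ell(P)$, independently of other loads. No other feature of the pricing process matters here.

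\paragraph{Benchmark.} With $Q(P)=(Q_\ell(P_\ell))_{\ell\in\LL}$, the optimal expected cost is
\[
\opt=\min_{P_\ell\in\pp_\ell}\ \sum_{\ell\in\LL}S_\ell(P_\ell)+\E_{X\sim Q(P)}[C(X)].
\]

\section{Warm-up: Lane-Level Contracts}\label{sec:warmup}

Suppose that each contract serves a single load, so that a set $Y$ needs exactly $\one^\top Y$ contracts. If $Y\sim d$ and $\one^\top d\le B$, then the shortage of contracts is at most $(\one^\top Y-\one^\top d)^+$.

Deviations of this kind are easy to bound, even with weights. Let $w,d\in[0,1]^L$ and $Y\sim d$. The variable $w^\top(Y-d)$ has mean zero and is a sum of independent terms, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:variance}
\E\left[(w^\top Y-w^\top d)^+\right]
=\frac12\,\E\left|w^\top(Y-d)\right|
\le\frac12\sqrt{\sum_{\ell\in\LL}w_\ell^2\,d_\ell(1-d_\ell)}
\le\frac{\sqrt L}{4}.
\end{equation}
Taking $w=\one$ shows that the expected shortage is at most $\sqrt L/4$. For a general family $\A$, the number of contracts needed is not linear in $Y$. We will reduce that case to \eqref{eq:variance} by choosing suitable weights.

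\section{Dual Frank Wolfe}\label{sec:dfw}

This section states the assumptions, the two lemmas and the guarantee. All proofs are in Appendix~\ref{app:proofs}.

\subsection{Preliminaries and Assumptions}

\begin{assumption}[Pricing Oracle]\label{as:oracle}
For each load $\ell$ and terminal cost $v\ge0$, an oracle returns a policy $P^*_\ell(v)$ that minimizes $S_\ell(P)+v\,Q_\ell(P)$ over $P\in\pp_\ell$.
\end{assumption}

We write $s_\ell(v)=S_\ell(P_\ell^*(v))$ and $q_\ell(v)=Q_\ell(P_\ell^*(v))$. For $\lambda\in\R_+^L$, let $s(\lambda)=\sum_\ell s_\ell(\lambda_\ell)$ and $q(\lambda)=(q_\ell(\lambda_\ell))_{\ell\in\LL}$.

The number of contracts needed to cover a multiset of loads $X\in\Z_+^L$ is
\[
\B(X)=\min\left\{\one^\top x\ :\ Mx\ge X,\ x\in\Z_+^{\A}\right\}.
\]
It is extended to $d\in\R_+^L$ by $\B(d)=\E_{X\sim d}[\B(X)]$.

\begin{assumption}[Substitutability]\label{as:subs}
There is a $\gamma\ge0$ such that $\B(d/2)\le\B(d)/2+\gamma$ for all $d\in\R_+^L$.
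\end{assumption}

These are KKL's Assumptions~1 and~3, without their side conditions $q_\ell(0)=1$ and $\gamma<B/4$. We also do not need their restrictions on the ratio $B/L$. Their Assumption~2, that each $q_\ell$ is Lipschitz, enters only to ensure that the algorithm stops (Proposition~\ref{prop:stop}).

\begin{lemma}\label{lem:linear}
Let Assumption~\ref{as:subs} hold, and let $d\in[0,1]^L$. Suppose that some $x\in\R_+^{\A}$ satisfies $Mx\ge d$ and $\one^\top x\le B$. Then there is a $w\in[0,1]^L$ such that
\[
\text{(i) }\ w^\top d\le B;\qquad
\text{(ii) }\ w^\top Y\le\B(Y)\ \text{ for all }Y\in\{0,1\}^L;\qquad
\text{(iii) }\ \B(d)\le w^\top d+2\gamma .
\]
\end{lemma}

One can read $w_\ell$ as the share of a contract that load $\ell$ consumes. The difference $\B(Y)-w^\top Y$ is then the capacity wasted because the loads in $Y$ do not pack perfectly. By (ii) this waste is never negative, and by (iii) its mean under $Y\sim d$ is at most $2\gamma$. It can therefore add at most $2\gamma$ to the expected shortage, and no concentration inequality for $\B$ is needed.

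\subsection{The Fluid Problem and Its Dual}\label{sec:fluid}

Our fluid problem is the linear relaxation of $C$. For $q\in[0,1]^L$, let
\[
V(q)=\min\left\{a^\top z\ :\ z+Mx\ge q,\ \ \one^\top x\le B,\ \ z\in\R_+^L,\ x\in\R_+^{\A}\right\}.
\]
Recall the duality theorem of linear programming \citep[Chapter~7]{schrijver}: if the program $\min\{c^\top y: Gy\ge b,\ y\ge0\}$ is feasible and bounded, then its value equals $\max\{b^\top\pi: G^\top\pi\le c,\ \pi\ge0\}$, and both optima are attained. The fluid problem has the feasible point $(z,x)=(q,0)$ and a nonnegative objective. Hence
\begin{equation}\label{eq:dual}
V(q)=\max_{(\lambda,\mu)\in\D}\ \lambda^\top q-\mu B,
\qquad
\D=\left\{(\lambda,\mu)\ :\ 0\le\lambda\le a,\ \ \mu\ge0,\ \ M^\top\lambda\le\mu\one\right\}.
\end{equation}

\begin{lemma}\label{lem:fluid}
Under Assumption~\ref{as:subs}, every $q\in[0,1]^L$ satisfies
\[
\E_{X\sim q}[C(X)]\ \le\ V(q)+\Amax\left(\frac{\sqrt L}{4}+2\gamma\right).
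\]
\end{lemma}

The term in parentheses bounds the expected shortage of contracts when the marketplace follows the fluid solution. Each missing contract costs at most $\Amax$.

\subsection{Algorithm}

KKL's algorithm runs the method of \citet{fw} over $\D$. Given a tolerance $\epsilon>0$, it starts from $(\lambda,\mu)=(0,0)$ and repeats the following steps for $t=0,1,2,\dots$
\begin{enumerate}
\item Obtain $q(\lambda)$ from the oracle, and find a maximizer $(\hat\lambda,\hat\mu)$ in \eqref{eq:dual} for $q=q(\lambda)$.
\item Compute the gap $g=(\hat\lambda-\lambda)^\top q(\lambda)-(\hat\mu-\mu)B$.
\item If $g\le\epsilon$, stop and return $(\lambda,\mu)$ with the policies $P_\ell^*(\lambda_\ell)$. Otherwise replace $(\lambda,\mu)$ by $(1-\eta_t)(\lambda,\mu)+\eta_t(\hat\lambda,\hat\mu)$, where $\eta_t=2/(t+2)$.
\end{enumerate}
Every iterate lies in $\D$, because $\D$ is convex and contains the origin. The expected cost of the returned policies is
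\[
\alg=s(\lambda)+\E_{X\sim q(\lambda)}[C(X)].
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:oracle} and~\ref{as:subs}, the output of DFW with tolerance $\epsilon>0$ satisfies
\[
\alg-\opt\ \le\ \Amax\left(\frac{\sqrt L}{4}+2\gamma\right)+\epsilon .
\]
\end{theorem}

Since $\log_2(4L)\ge2$, Theorem~\ref{thm:main} implies \eqref{eq:kkl}. The number of iterations is a separate question, treated in KKL's Theorem~1, which we neither use nor reprove. For completeness, we include the standard argument that an output exists.

\begin{proposition}\label{prop:stop}
If Assumption~\ref{as:oracle} holds and each $q_\ell(\cdot)$ is $\beta_\ell$-Lipschitz, then DFW stops after finitely many iterations.
\end{proposition}

\section{Applications}

KKL give values of $\gamma$ for two families of contracts (their Propositions~2 and~3). We quote them only to illustrate Theorem~\ref{thm:main}.

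\subsection{Lane-Level Contracts}

Here $\B(d)=\one^\top d$ and $\gamma=0$. The regret is at most $\frac14\sqrt L\,\max_\ell a_\ell+\epsilon$.

\subsection{Regional Contracts}

Here each load lies in one of $K$ areas and occupies an interval within a shift of $T$ time slots. A contract can serve loads from one area whose intervals are disjoint. KKL show that one may take $\gamma=\sqrt{LK\log(T)/2}$, so
\[
\alg-\opt\ \le\ \Amax\sqrt L\left(\frac14+\sqrt{2K\log T}\right)+\epsilon .
\]
For fixed $K$, $T$, $\Amax$ and $\epsilon$, this is the $O(\sqrt L)$ rate announced in KKL's introduction. Substituting the same $\gamma$ into \eqref{eq:kkl} gives $O(\sqrt L\log L)$.

\section{Conclusion}

The guarantee for Dual Frank Wolfe rests on one consequence of substitutability: the expected cover number is within $2\gamma$ of its linear relaxation. Assumption~\ref{as:subs} is used nowhere else. Any other bound on this additive gap over $[0,1]^L$ can therefore take the place of $2\gamma$ in Theorem~\ref{thm:main}. It would be interesting to find sharp bounds of this kind for the round-trip contracts that KKL study numerically.

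\appendix
\section{Missing Proofs for Section~\ref{sec:dfw}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:linear}}

\begin{proof}
Choose $x\ge0$ to minimize $\one^\top x$ subject to $Mx\ge d$. Duality gives a $w\ge0$ with $M^\top w\le\one$ and $w^\top d=\one^\top x\le B$, which is (i). Since $\A$ contains the singletons, $w\le\one$. If $y$ is an optimal integer cover of $Y$, then $w^\top Y\le w^\top My\le\one^\top y=\B(Y)$, which is (ii).

For (iii), let $n=2^k$. The vector $M\lceil nx\rceil$ is integral and at least $nd$, so it dominates every realization of $X\sim nd$. Hence $\B(nd)\le\one^\top\lceil nx\rceil\le n\,w^\top d+|\A|$. Applying Assumption~\ref{as:subs} to $2d,4d,\dots,nd$ in turn gives
\[
\B(d)\ \le\ \frac{\B(nd)}{n}+\gamma\left(1+\frac12+\dots+\frac1{2^{k-1}}\right)\ \le\ w^\top d+\frac{|\A|}{n}+2\gamma .
\]
Letting $k\to\infty$ proves (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fluid}}

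\begin{proof}
Let $(z,x)$ attain $V(q)$, and put $d=(q-z)^+$. Then $0\le q-d\le z$ and $Mx\ge d$, so Lemma~\ref{lem:linear} supplies weights $w$ for $d$. Take independent uniform variables $U_\ell$ on $[0,1]$, and define the sets $X=\{\ell:U_\ell\le q_\ell\}$ and $Y=\{\ell:U_\ell\le d_\ell\}$. Then $X\sim q$, $Y\sim d$ and $Y\subseteq X$.

To serve $X$, cover $Y$ by $\B(Y)$ sets of $\A$ and discard $(\B(Y)-B)^+$ of them, so that at most $B$ remain. Send the uncovered loads of $X$ to the alternate channel. Each such load lies in $X\setminus Y$ or in a discarded set, so
\[
C(X)\ \le\ a^\top(X-Y)+\Amax\,(\B(Y)-B)^+ .
\]
The first term has mean $a^\top(q-d)\le a^\top z=V(q)$. For the second, parts (i) and (ii) of Lemma~\ref{lem:linear} give
\[
(\B(Y)-B)^+\ \le\ \left(\B(Y)-w^\top d\right)^+\ \le\ \left(\B(Y)-w^\top Y\right)+\left(w^\top Y-w^\top d\right)^+ .
\]
On the right, the first summand has mean $\B(d)-w^\top d\le2\gamma$ by (iii), and the second has mean at most $\sqrt L/4$ by \eqref{eq:variance}.
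\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Step 1 (Lower bound on the benchmark).} Fix any $(\lambda,\mu)\in\D$. Since $V$ relaxes $C$, \eqref{eq:dual} gives $C(X)\ge V(X)\ge\lambda^\top X-\mu B$ for all $X\in\{0,1\}^L$. Taking expectations and using Assumption~\ref{as:oracle},
\begin{equation}\label{eq:lower}
\opt\ \ge\ \sum_{\ell\in\LL}\min_{P\in\pp_\ell}\big(S_\ell(P)+\lambda_\ell\,Q_\ell(P)\big)-\mu B\ =\ s(\lambda)+\lambda^\top q(\lambda)-\mu B .
\end{equation}

\textbf{Step 2 (Upper bound on the algorithm).} Now let $(\lambda,\mu)\in\D$ be the output of DFW. By \eqref{eq:dual}, the stopping rule says that $V(q(\lambda))\le\lambda^\top q(\lambda)-\mu B+\epsilon$. Together with \eqref{eq:lower}, this gives $s(\lambda)+V(q(\lambda))\le\opt+\epsilon$. Lemma~\ref{lem:fluid} then yields
\[
\alg\ \le\ s(\lambda)+V(q(\lambda))+\Amax\left(\frac{\sqrt L}{4}+2\gamma\right)\ \le\ \opt+\epsilon+\Amax\left(\frac{\sqrt L}{4}+2\gamma\right).\qedhere
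\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stop}}

\begin{proof}
Let $r_\ell(v)=s_\ell(v)+v\,q_\ell(v)$. For $v,v'\ge0$, optimality of $P_\ell^*(v)$ gives $r_\ell(v)\le s_\ell(v')+v\,q_\ell(v')$. Therefore
\[
r_\ell(v')-r_\ell(v)\ \ge\ (v'-v)\,q_\ell(v')\ \ge\ (v'-v)\,q_\ell(v)-\beta_\ell(v'-v)^2 .
\]
Update $t$ has $g>\epsilon$ and moves each $\lambda_\ell$ by at most $\eta_ta_\ell$. It thus increases $\sum_\ell r_\ell(\lambda_\ell)-\mu B$ by at least $\eta_t\epsilon-\eta_t^2\sum_\ell\beta_\ell a_\ell^2$. Since $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2<\infty$, an infinite run would make this quantity tend to infinity. But by \eqref{eq:lower} it is at most $\opt$ throughout $\D$.
\end{proof}

\end{document}
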